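\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\PP{\mathbb P}\def\T{\mathbb T}\def\O{\mathcal O}
\def\X{\mathcal X}\def\x{\mathbf x}
\def\Pic{\mathrm{Pic}}\def\dv{\mathrm{div}}
\def\dem{\noindent\textbf{Proof. }}
\def\fin{\hspace{0.3cm}$\square$\medskip}
\def\rmk{\noindent\textbf{Remark. }}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{nota}[theo]{Notation}
\newtheorem{asum}[theo]{Assumption}

\title{Using congruences to find positive polynomials with any admissible
Newton polygon that are not a sum of three squares in $\R(x,y)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract: }We give a criterion of Eisenstein type for a
polynomial not to be a sum of three squares in $\R(x,y)$. It asks for one real
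zero and one congruence modulo $p^2$, and it puts no bound on the degree. We
deduce that a lattice polygon $2\Delta$ is the Newton polygon of a positive
polynomial which needs four squares if and only if $\Delta$ has an interior
lattice point. For each such polygon we give a closed formula for an example
with integer coefficients, and we show that almost all positive integer
polynomials are examples. Finally, in each even degree $d\ge6$, we give an
explicit congruence which forces four squares without any real zero.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $P\in\R[x,y]$ be positive, that is, without negative values. Hilbert shows
that $P$ is a sum of four squares in $\R(x,y)$ (see \cite{Hi93}), and that three
squares suffice when the total degree is at most $4$ (see \cite{Hi88}). In 1971,
Cassels, Ellison and Pfister prove that Motzkin's polynomial
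$1+x^2y^4+x^4y^2-3x^2y^2$ needs four squares (see \cite{CEP}).

Their proof is a $2$-descent on an elliptic curve over $\R(x)$. It leads
Christie, and later Mac\'e and L.~Mah\'e, to other families of degree $4$ in $y$
(see \cite{Ch} and \cite{MM}). In higher degree, Huisman and L.~Mah\'e express
the question in terms of antineutral points on a hyperelliptic jacobian (see
\cite{HM}). With this criterion V.~Mah\'e reaches degree $8$ in $y$ (see
\cite{Ma}, Theorem 2.5). His family has three parameters, subject to three
inequalities and to twenty-two groups of arithmetic conditions. It contains
polynomials with rational coefficients.

A second approach is due to Colliot-Th\'el\`ene: by the Noether--Lefschetz
theorem, a very general positive polynomial of even degree $d\ge6$ needs four
squares (see \cite{CT}). The specialization theorems of Terasoma and Andr\'e
(see \cite{Te} and \cite{An}) then imply that examples exist over $\Q$, but they
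give no equation. For $d=6$, equations can be obtained from the K3 surfaces of
Elsenhans and Jahnel (see \cite{EJ}). Benoist shows that sums of three squares
are dense among the positive polynomials of degree at most $d$ (see \cite{Be}),
so strict inequalities on the coefficients can never force four squares. One can
raise the degree of a known example by a substitution of odd degree or by
multiplying by a square, but this yields only very special polynomials.

In this article we replace the descent by a reduction modulo one prime. We
obtain explicit families over $\Z$ whose parameter is an arbitrary polynomial
vanishing at a given point (Theorem \ref{thA}). They reach every even degree at
least $4$ in $y$, and in fact every Newton polygon for which an example can exist
(Theorem \ref{thB}). Theorems \ref{thC} and \ref{thD} are complements in which
no real zero is required.

Several ideas are borrowed. Lemma \ref{lem-real} is a form of the criterion of
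\cite{CT} and \cite{HM}. Degenerating a surface into two components to control
its Picard group is the method of Griffiths and Harris (see \cite{GH}, and
\cite{Ji} for a recent version). Section \ref{secD} makes explicit, in one
family, the $p$-adic method of Maulik and Poonen (see \cite{MP}). It uses a
cyclic symmetry like that of Shioda's surfaces (see \cite{Sh}) and, as in
\cite{EJ}, a first order obstruction at a single prime.

\section{Notation.}

For $u=(i,j)\in\Z^2$ we write $\x^u:=x^iy^j$. We denote by $\T$ the torus
$xy\neq0$. A real Laurent polynomial is \emph{positive} if it is nonnegative on
$\T(\R)$. A \emph{lattice polygon} is the convex hull of a nonempty finite
subset of $\Z^2$; interiors are taken in $\R^2$.

The vertices of the Newton polygon of a nonzero positive Laurent polynomial lie
in $2\Z^2$, so this polygon is $2\Delta$ for a lattice polygon $\Delta$. Monomial
changes of variables and multiplications by $\x^{2u}$ preserve positivity and
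sums of three squares. Thus $\Delta$ matters only up to an affine automorphism
of $\Z^2$, and it makes no difference whether we use polynomials or Laurent
polynomials.

Complex conjugation of functions and divisors on the complexification $Y_\C$ of
a real variety $Y$ is denoted by a bar.

\section{Statement of the results.}

\begin{nota}\label{nota-main}
\rm We consider four pairs of Laurent polynomials:
$$\begin{array}{ll}
g_0:=x+x^3+y^2, & h_0:=x^3+y^2,\\[3pt]
g_1:=x+y-\frac2{xy}, & h_1:=x+y+\frac1{xy}-3,\\[3pt]
g_2:=\frac{(1+x)^2}{xy}-2y-2, & h_2:=\frac{(1+x)^2}{xy}+4y-8,\\[3pt]
g_3:=\frac2x+\frac2y-x-y-2,\quad & h_3:=x+y+\frac1x+\frac1y-4.
\end{array}$$
For $i=1,2,3$ we denote by $\Delta_i$ the Newton polygon of $g_i$. It is also
the Newton polygon of $h_i$, and the origin is in its interior.
\end{nota}

\begin{theo}\label{thA}
\begin{enumerate}
\item Let $p$ be an odd prime and let $F\in\Z[x,y]$ satisfy $F(0,0)=0$. Then
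$g_0^2+ph_0+p^2F$ is not a sum of three squares in $\R(x,y)$.
\item Let $p\ge5$ be a prime, let $i\in\{1,2,3\}$ and let
$F\in\Z[x^{\pm1},y^{\pm1}]$ satisfy $F(1,1)=0$. Then $g_i^2+ph_i+p^2F$ is not a
sum of three squares in $\R(x,y)$.
\end{enumerate}
\end{theo}

\begin{coro}
For every positive $G\in\Z[x,y]$ with $G(0,0)=0$, the polynomial
$$(x+x^3+y^2)^2+3(x^3+y^2)+9(x^2+x^4)+9G(x,y)$$
is positive and is not a sum of three squares in $\R(x,y)$.
\end{coro}
\dem The polynomial $9x^2+3x^3+9x^4$ is positive. Apply Theorem \ref{thA} with
$p=3$.\fin

The choice $G=y^{2n}$ with $n\ge2$ gives an example of degree $2n$ in $y$ with
constant leading coefficient. The next theorem determines all the shapes that an
example can have.

\begin{theo}\label{thB}
Let $\Delta$ be a lattice polygon.
\begin{enumerate}
\item If $\Delta$ has no interior lattice point, then every positive Laurent
polynomial with support in $2\Delta$ is a sum of three squares in $\R(x,y)$.
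\item If $\Delta$ has an interior lattice point then, after an affine
automorphism of $\Z^2$, it contains $\Delta_i$ for some $i\in\{1,2,3\}$. In
these coordinates
$$P_\Delta:=g_i^2+5h_i+25\sum_{u\in\Delta\cap\Z^2}(\x^u-1)^2$$
is positive, has Newton polygon $2\Delta$, and is not a sum of three squares in
$\R(x,y)$.
\end{enumerate}
\end{theo}

In particular there are examples of degree $2a$ in $x$ and $2b$ in $y$ if and
only if $a\ge2$ and $b\ge2$. Moreover, let $G$ be any positive Laurent
polynomial over $\Q$ with support in $2\Delta$ and $G(1,1)=0$. By Theorem
\ref{thA}, $G$ is the limit of the examples $G+P_\Delta/(25N)$, where $N$ runs
through the positive common denominators of its coefficients.

\begin{theo}\label{thC}
Let $\Delta$ be a lattice polygon with an interior lattice point. Consider the
positive Laurent polynomials with support in $2\Delta$ whose coefficients are
integers of absolute value at most $B$. The proportion of them that are sums of
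three squares in $\R(x,y)$ is $O_\Delta(B^{-1/2}\log B)$.
\end{theo}

\begin{nota}\label{nota-klein}
\rm Let $d=2n\ge6$ and $m:=d^2-3d+3$. Let $p$ be an odd prime which does not
divide $m$; the prime $p=5$ is allowed for every $d$. We put
$$I:=\{(i,j)\in\Z^2\ :\ 0\le i,j\le d-2,\ \ 2\le i+j\le d\},$$
$$\Phi:=x+y^{d-1}+p\,x^{d-1}y+p\sum_{j=2}^{d-2}y^j
+p^2\sum_{(i,j)\in I,\ i\ge1}x^iy^j .$$
\end{nota}

\begin{theo}\label{thD}
No polynomial $f\in\Z[x,y]$ of degree $d$ with $f\equiv\Phi\bmod p^4$ is a sum
of three squares in $\R(x,y)$.
\end{theo}

An example is $f_d:=\Phi+p^4d^2(1+x^d+y^d)$, whose homogenization is positive
definite. Every positive $G\in\Q[x,y]$ of degree at most $d$ is the limit of the
examples $G+f_d/(p^4N)$, with $N$ as above.

\medskip
\rmk When the degree is unbounded, a congruence modulo $p^2$ alone cannot
suffice. Indeed, if $\alpha^2+\beta^2\equiv-1\bmod p^2$, then every $f$ satisfies
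$4f\equiv(f+1)^2+(\alpha(f-1))^2+(\beta(f-1))^2\bmod p^2$. So the zero of $F$
cannot be omitted from Theorem \ref{thA}.

\medskip
\rmk Our conditions are sufficient but not necessary. We do not obtain a
procedure that decides the question for every given polynomial, and the
particular family of \cite{Ma} is not a special case of ours.

\section{Sums of three squares and divisors of odd degree.}

\begin{lemm}\label{lem-real}
Let $Y$ be a smooth geometrically integral real variety.
\begin{enumerate}
\item Assume that $\R(Y)=\R(x,y)(z)$ is a quadratic extension with $z^2=-f$, and
that $f$ is a sum of three squares in $\R(x,y)$. Then there is $\psi\in\C(Y)$
with $\psi\overline\psi=-1$. Its divisor of zeros $M$ satisfies
$\dv(\psi)=M-\overline M$.
\item Let $\psi\in\C(Y)$ and a divisor $M$ satisfy $\psi\overline\psi=-1$ and
$\dv(\psi)=M-\overline M$. If $M$ is linearly equivalent to a divisor invariant
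under conjugation, then there is an invertible regular function $\epsilon$ on
$Y_\C$ with $\epsilon\overline\epsilon=-1$. Such a function is not constant; in
particular $Y$ is not proper.
\end{enumerate}
\end{lemm}
\dem Write $f=a^2+b^2+c^2$. Since $Y$ is geometrically integral, $f$ is not a
square, so $b^2+c^2\ne0$. The function $\psi:=(a+iz)/(b+ic)$ satisfies
$\psi\overline\psi=-1$. Hence its poles are the conjugates of its zeros.

For the second assertion write $M=N+\dv(\theta)$ with $N=\overline N$, and take
$\epsilon:=\psi\overline\theta/\theta$.\fin

\begin{nota}\label{nota-Y}
\rm Let $V$ be the affine plane or the torus $\T$, over a subfield of $\R$. Let
$f$ be a regular function on $V$ which vanishes to order $2$ at a rational point
$Q$, with nondegenerate quadratic part $f_2$. Let $\widetilde V$ be the blow-up
of $V$ at $Q$, let $E$ be the exceptional curve and let $e$ be a local equation
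of $E$. The equations $z^2=-f/e^2$ define a double cover of $\widetilde V$. We
denote its smooth locus by $Y$. The preimage $\Gamma$ of $E$ is the smooth
projective conic $z^2+f_2=0$. Being a smooth Cartier divisor, it lies in $Y$.
\end{nota}

\begin{prop}\label{prop-odd}
We use Notation \ref{nota-Y}. If $f$ is a sum of three squares in $\R(x,y)$,
then some line bundle on $Y_\C$ has odd degree on $\Gamma_\C$.
\end{prop}
\dem As $f_2$ is nondegenerate, $f$ is not a square in $\C(x,y)$, so $Y$ is
geometrically integral. Take $\psi$ and $M$ as in Lemma \ref{lem-real}.1. The
curve $\Gamma_\C$ is invariant under conjugation, so $\psi$ and $\overline\psi$
have the same order along it, and this order is $0$. Thus $\psi$ and $M$ can be
restricted to $\Gamma_\C$.

On $\Gamma_\C\simeq\PP^1$, a divisor of even degree is linearly equivalent to a
multiple of $P+\overline P$, where $P$ is any point. By Lemma \ref{lem-real}.2,
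applied to the proper curve $\Gamma$, the degree of $M|_{\Gamma_\C}$ is odd.\fin

\section{How to rule out divisors of odd degree.}

\subsection{Extending line bundles.}

\begin{lemm}\label{lem-ext}
Let $\O$ be a complete discrete valuation ring with algebraically closed residue
field, and let $t\ne0$ belong to its maximal ideal. Let $\X$ be a flat
$\O$-scheme of finite type with smooth generic fibre. Assume that the special
fibre is the union of two smooth surfaces $S_1$ and $S_2$ meeting along a
connected curve $C$. Assume also that the completed local ring of $\X$ at each
closed point of $C$ is isomorphic to $\O[[s,u,w]]/(uw-t)$.

Then every line bundle on the generic fibre extends to $\X$.
\end{lemm}
\dem The scheme $\X$ is normal, and it is regular outside $C$. Let $D$ be the
closure of a divisor representing the line bundle, and let $\nu$ be the valuation
of $t$. The ring $\O[[s,u,w]]/(uw-t)$ has a transversal singularity of type
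$A_{\nu-1}$. Its class group is cyclic of order $\nu$, generated by $S_1$.

A divisor is Cartier at a point if and only if it is principal in the completed
local ring. So for each closed point $P$ of $C$ there is exactly one
$j\in\{0,\dots,\nu-1\}$ such that $D+jS_1$ is Cartier at $P$. Being Cartier is an
open condition and $C$ is connected. Hence $j$ does not depend on $P$, and
$D+jS_1$ is a Cartier divisor on $\X$.\fin

\subsection{The criterion.}

\begin{nota}\label{nota-crit}
\rm Let $A$ be a discrete valuation ring whose fraction field $k$ is a subfield
of $\R$. Let $\kappa$ be an algebraic closure of its residue field, and let
$t\neq0$ belong to its maximal ideal. Let $V$ be the affine plane or the torus
$\T$ over $A$, and let $Q\in V(A)$. Let $g$ and $h$ be regular functions on $V$
with $g(Q)=h(Q)=0$. We denote by $C$ the subscheme $g=0$ of $V_\kappa$. The
reduction of $Q$ is still denoted by $Q$.
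\end{nota}

\begin{asum}\label{asum}
\rm The characteristic of $\kappa$ is not $2$, and:
\begin{enumerate}
\item $C$ is a smooth irreducible curve;
\item $h|_C$ vanishes to order exactly $2$ at $Q$; we denote by $Z$ the finite
set of its other zeros;
\item no odd multiple of $Q$ is a principal divisor on $C\setminus Z$.
\end{enumerate}
\end{asum}

\begin{theo}\label{th-crit}
We use Notation \ref{nota-crit}. Under Assumption \ref{asum}, the function
$f:=g^2+th$ is not a sum of three squares in $\R(x,y)$.
\end{theo}
\dem Assume that it is.
\begin{description}
\item[Step 1: a line bundle of odd degree.] The function $f$ is positive and
vanishes at $Q$, so its differential vanishes at $Q$. Thus $h$ has no linear
term at $Q$. Since $C$ is smooth, there are affine coordinates $(\xi,\eta)$ over
$A$, centred at $Q$, in which the linear part of $g$ is $\xi$. Let
$\alpha\xi^2+\beta\xi\eta+\gamma\eta^2$ be the quadratic part of $h$. By
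hypothesis 2, $\gamma$ is a unit. The determinant of the quadratic part of $f$ is
$$t\left(\gamma+t(\alpha\gamma-\beta^2/4)\right)\neq0 .$$
So Proposition \ref{prop-odd} gives a line bundle on $Y_\C$ with odd degree on
$\Gamma_\C$.

Both $Y$ and $\Gamma$ are defined over $k$. By spreading out and specializing, we
get such a line bundle $\mathcal M$ over a finite extension of $k$. Choose a
complete discrete valuation ring $\O$ dominating $A$, with residue field
$\kappa$, whose fraction field $K$ contains this extension. Note that
$\sqrt{-1}\in\O$.

\item[Step 2: a model over $\O$.] Let $\widetilde V$ now denote the blow-up of
$V_\O\setminus Z$ along the section $Q$. Let $E\simeq\PP^1_\O$ be the exceptional
divisor, with local equation $e$. The functions $g':=g/e$ and $h':=h/e^2$ are
regular. The curve $g'=0$ in $\widetilde V_\kappa$ is the strict transform of
$C':=C\setminus Z$, and we identify it with $C'$. It meets $E$ only at $Q$,
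transversally. By hypothesis 2, $h'$ has no zero on it.

Let $\X$ be the double cover $z^2=g'^2+th'$ of $\widetilde V$. Its special fibre
is the union of the surfaces $S_\pm:z=\pm g'$. They are isomorphic to
$\widetilde V_\kappa$ and they meet along $C'$. At the points of the special
fibre outside $C'$, the scheme $\X$ is smooth over $\O$. At a point of $C'$ its
equation reads $uw=t$, where $u:=(z-g')/h'$ and $w:=z+g'$ are part of a system of
coordinates.

In particular the closure of the singular locus of $\X_K$ does not meet the
special fibre. We remove it, so that $\X_K\simeq Y_K$. By Lemma \ref{lem-ext},
$\mathcal M$ extends to $\X$.

\item[Step 3: the parity.] Since $\Pic(V_\kappa)=0$ and $Z$ is finite, the group
$\Pic(\widetilde V_\kappa)$ is generated by $E$. Let $a_\pm E$ be the class of
the restriction of $\mathcal M$ to $S_\pm$. These two restrictions agree on
$C'$, so $(a_+-a_-)Q$ is principal on $C'$. By hypothesis 3, $a_+-a_-$ is even.

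The preimage of $E$ in $\X$ is a proper flat curve over $\O$. Its generic fibre
is $\Gamma_K$. Its special fibre is reduced and is the union of the exceptional
curves of $S_+$ and $S_-$. Hence $\mathcal M$ has degree $-a_+-a_-$ on
$\Gamma_K$. This number is even, which contradicts Step 1.\fin
\end{description}

\subsection{Four elliptic curves: a proof of Theorem \ref{thA}.}

We apply Theorem \ref{th-crit} with $A=\Z_{(p)}$, $t=p$, $g=g_i$ and
$h=h_i+pF$. We take for $V$ the plane and $Q=(0,0)$ if $i=0$, and the torus and
$Q=(1,1)$ otherwise. Assumption \ref{asum} depends only on the reductions modulo
$p$, so $F$ plays no role. We shall check the following facts.
\begin{itemize}
\item[*] The curve $C$ is the complement of a finite subgroup $\Sigma$ in an
elliptic curve $\mathcal E$.
\item[*] The point $Q$ has order $2$, and the divisor of $h_i$ on $C$ is $2Q$.
\end{itemize}
They imply Assumption \ref{asum}, with $Z=\emptyset$. Indeed, if the divisor $aQ$
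is principal on $C$, then the point $[a]Q$ belongs to $\Sigma$. As
$Q\notin\Sigma$, the integer $a$ is even.

For $i=0$ the curve $C$ is $y^2=-x^3-x$, the group $\Sigma$ is trivial, and
$h_0=-x$ on $C$. Both facts are clear.

For $i=1,2,3$ we introduce two functions $r$ and $s$ on $C$ and a quartic $q$:
$$\begin{array}{c|c|c|c|c}
i&r&s&q(r)&h_i|_C\\\hline
1&1/(xy)&r(x-y)/2&r(r^3-1)&3(r-1)\\
2&y&x-(r^2+r-1)&r(r+1)(r+2)(r-1)&6(r-1)\\
3&(x+y)/2&(r+1)(x-y)/2&r(r+1)(r+2)(r-1)&3(r-1)
\end{array}$$
In the three cases the equations of $C$ become respectively
$$x+y=2r,\ xy=\frac1r;\qquad\frac{(1+x)^2}x=2r(r+1);\qquad
x+y=2r,\ xy=\frac{2r}{r+1}.$$
Thus $(r,s)$ identifies $C$ with the open subset of the curve $s^2=q(r)$ given
by $r\neq0$ if $i=1,2$, and by $r\ne0,-1$ if $i=3$. Since $p\ge5$, the quartic
$q$ is squarefree. So $C$ is smooth and irreducible, and its smooth
compactification $\mathcal E$ has genus $1$.

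Take as origin the point $P_0$ above $r=0$. The points above the other roots of
$q$ have order $2$. The point above $r=1$ is $Q$, and this gives the second fact.
For $i=2,3$ denote by $P_1$ the point above $r=-1$. The two points $R$ and $R'$
above $r=\infty$ are opposite. With a suitable labelling of these two points, the
equations of $C$ give
$$\begin{array}{lll}
i=1:&\dv(x)=2R-R'-P_0,&\text{hence }[3]R=P_0;\\
i=2:&\dv(1+x)=P_0+P_1-2R,&\text{hence }[2]R=P_1;\\
i=3:&\dv(x)=P_0+R-P_1-R',&\text{hence }[2]R=P_1.
\end{array}$$
Therefore $\mathcal E\setminus C$ is the subgroup generated by $R$. It has order
$3$ if $i=1$, and order $4$ if $i=2,3$.\fin

\section{Newton polygons: a proof of Theorem \ref{thB}.}

\subsection{Polygons without interior lattice point.}

Up to an affine automorphism of $\Z^2$, such a polygon is the triangle with
vertices $(0,0)$, $(2,0)$, $(0,2)$, or it lies in the strip $\R\times[0,1]$ (see
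\cite{Ra}). The first case is Hilbert's theorem on quartics \cite{Hi88}.

In the second case a positive $f$ with support in $2\Delta$ is an element of
$\R(x)[y]$ of degree at most $2$. So $f=a(y+b)^2+c$ with $a,b,c\in\R(x)$, where
$a$ and $c$ are sums of two squares. If $ac=0$, then $f$ is a sum of two squares.
Otherwise the form $\langle1,a,-c\rangle$ is indefinite for every ordering of
$\R(x)$, so it is isotropic by Witt's theorem (see \cite{Wi}). Thus
$c=\alpha^2+a\beta^2$ with $\alpha,\beta\in\R(x)$, and
$$f=\alpha^2+a\left((y+b)^2+\beta^2\right).$$
The last term is a product of two sums of two squares. Hence $f$ is a sum of
three squares.

\subsection{Polygons with an interior lattice point.}

The following lemma is well known in toric geometry. We include a proof.

\begin{lemm}\label{lem-min}
Let $\Delta$ be minimal among the lattice polygons with an interior lattice
point. Then $\Delta$ is $\Delta_1$, $\Delta_2$ or $\Delta_3$, up to an affine
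automorphism of $\Z^2$.
\end{lemm}
\dem We may assume that $0$ is an interior point. By Steinitz's theorem, $0$ is
interior to the convex hull of three vertices, or of four vertices lying in
pairs on two lines through $0$. By minimality $\Delta$ is this hull, and its
vertices are primitive vectors.

If the vertices are $\pm a$ and $\pm b$, then the triangle $(0,a,b)$ contains no
fourth lattice point $e$: otherwise $(e,-a,-b)$ would be a smaller triangle with
$0$ in its interior. So $(a,b)$ is a basis of $\Z^2$, and we get $\Delta_3$.

Assume that the vertices are $a$, $b$ and $c$. If $(a,b)$ is not a basis, then
the triangle $(0,a,b)$ contains a fourth lattice point $e$. This point is a
positive multiple of $-c$, for otherwise $0$ would be interior to $(e,b,c)$ or to
$(a,e,c)$. Hence $-c\in\Delta$.

At most one of $-a$, $-b$, $-c$ belongs to $\Delta$, since by minimality $\Delta$
contains no lattice parallelogram centred at $0$. We may therefore assume that
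$(a,c)$ and $(b,c)$ are bases. In suitable coordinates $c=(0,1)$, $a=(1,-1)$ and
$b=(-1,-l)$ with $l\ge0$. If $l\ge2$, then $(0,-1)$ is interior to the smaller
triangle $(0,a,b)$. If $l=1$ we get $\Delta_2$. If $l=0$, then $a+b+c=0$ and we
get $\Delta_1$.\fin

We now prove the second assertion of Theorem \ref{thB}. By Lemma \ref{lem-min}
we may assume that $\Delta\supset\Delta_i$. By Theorem \ref{thA}, $P_\Delta$ is
not a sum of three squares.

The support of $P_\Delta$ lies in $2\Delta$. If $u$ is a vertex of $\Delta$, then
$2u\notin\Delta$. So the coefficient of $\x^{2u}$ in $P_\Delta$ is $25$ plus the
square of the coefficient of $\x^u$ in $g_i$. Hence the Newton polygon is
$2\Delta$.

For the positivity it is enough to show that $h_i\ge-2\sigma$ on $\T(\R)$, where
$\sigma:=\sum_{u\in\Delta_i\cap\Z^2}(\x^u-1)^2$.
\begin{description}
\item[Case $i=1$.] Put $(X_1,X_2,X_3):=(x-1,y-1,\frac1{xy}-1)$, so that
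$h_1=X_1+X_2+X_3$. If $\sigma\ge1$, then $|h_1|\le\sqrt{3\sigma}\le2\sigma$. If
$\sigma\le1$, the relation $\prod(1+X_j)=1$ gives
$|h_1|=|X_1X_2+X_1X_3+X_2X_3+X_1X_2X_3|\le2\sigma$.
\item[Case $i=2$.] Put
$(X_1,\dots,X_4):=(\frac xy-1,\frac1{xy}-1,\frac1y-1,y-1)$. Then
$h_2=X_3^2-X_1X_2-4X_3X_4\ge-2\sigma$.
\item[Case $i=3$.] We have
$h_3=-(x-1)(\frac1x-1)-(y-1)(\frac1y-1)\ge-\sigma/2$.\fin
\end{description}

\section{Almost all polynomials: a proof of Theorem \ref{thC}.}

\begin{nota}
\rm We assume that $0$ is interior to $\Delta$. Let $S$ be a smooth projective
toric surface over $\Q$ whose fan refines the normal fan of $\Delta$. Let $L$ be
the line bundle defined by $\Delta$. The sections of $L$ and of $2L$ are the
Laurent polynomials with support in $\Delta$ and in $2\Delta$.

The components of $S\setminus\T$ generate $\Pic(S)$. Those which correspond to
edges of $\Delta$ are called \emph{edge curves}. The others are called
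\emph{contracted curves}; the bundle $L$ is trivial on them.

Let $\mathcal U$ be the open set of sections $f$ of $2L$ with Newton polygon
$2\Delta$ whose divisor is smooth and transversal to the edge curves. For $f$ in
$\mathcal U$, let $X_f$ be the smooth double cover $z^2=-f$ of $S$. Over an
algebraically closed field, the preimage of an edge curve is irreducible, and the
preimage of a contracted curve consists of two disjoint curves. We call all these
curves the \emph{boundary curves} of $X_f$. Since $H^1(X_f,\O_{X_f})=0$, the
geometric Picard group of $X_f$ is its N\'eron--Severi group.
\end{nota}

\subsection{A curve with few relations.}

\begin{lemm}\label{lem-gen}
Over $\C$ there are sections $g$ of $L$ and $h$ of $2L$ with the following
properties.
\begin{enumerate}
\item The Newton polygon of $g$ is $\Delta$. The curve $C:g=0$ is smooth,
connected and transversal to the edge curves.
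\item The divisor of $h|_C$ consists of distinct points $Q_1,\dots,Q_N$ of $\T$.
\item If $D\in\Pic(S)$ and $D|_C+\sum m_jQ_j=0$ in $\Pic(C)$, then all the $m_j$
are equal, and $D+2m_1L$ is an integral combination of contracted curves.
\end{enumerate}
\end{lemm}
\dem Let $q$ be a nonzero Laurent polynomial which is not a monomial. Orient the
boundary of its Newton polygon counterclockwise, a segment counting as two
opposite edges. On an edge with origin $a$ and primitive direction $e$, the terms
of $q$ add up to $\x^a$ times a polynomial in $\x^e$. Call the roots of all these
polynomials the \emph{boundary roots} of $q$. Their product telescopes to $\pm1$.
The boundary roots of a product are those of its factors taken together.

For Newton polygon $\Delta$, the boundary roots can be prescribed freely, apart
from the value of their product. Choose $g$ so that they are distinct and so that
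no nonempty proper subfamily has product $\pm1$. For each $\lambda\in\C$, the
Laurent polynomial $g-\lambda$ has the same boundary roots as $g$. It is
therefore irreducible. For all but finitely many $\lambda$, the curve
$C_\lambda:g=\lambda$ satisfies assertion 1. Its genus is the number of interior
lattice points of $\Delta$, so it is positive.

Let $D$ be a divisor supported on $S\setminus\T$ whose class is trivial on
infinitely many $C_\lambda$. By semicontinuity, its restriction to the generic
member of the pencil is the divisor of a function. This function is a unit of
$\C[x^{\pm1},y^{\pm1}]\otimes_{\C[g]}\C(g)$. As all the $g-\lambda$ are
irreducible, it is a monomial $\x^u$ times an element of $\C(g)$. So
$D-\dv(\x^u)$ involves only contracted curves.

The group $\Pic(S)$ is countable. After replacing $g$ by a suitable $g-\lambda$,
the kernel of $\Pic(S)\to\Pic(C)$ is thus generated by the contracted curves.

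The system $|2L|$ maps $C$ birationally onto its image. So the monodromy group of
its general member on $C$ is the full symmetric group (see \cite{ACGH}, III.1).
In other words, the pairs made of a section $h$ satisfying assertion 2 and of an
ordering of its zeros form an irreducible variety. Each relation
$D|_C+\sum m_jQ_j=0$ defines a closed subset of it.

If $m_j\neq m_l$ for some $j$ and $l$, this subset is proper. Otherwise,
exchanging $Q_j$ and $Q_l$, we would get $(m_j-m_l)(Q_j-Q_l)=0$ for a general pair
of points, which is impossible in positive genus. We choose $h$ outside these
countably many subsets. Assertion 3 follows, since $\sum Q_j=2L|_C$.\fin

\subsection{The generic Picard group.}

\begin{prop}\label{prop-NL}
Take $g$ and $h$ as in Lemma \ref{lem-gen} and put $f:=g^2+th$. Then $f$ is a
$\C((t))$-point of $\mathcal U$, and the geometric Picard group of $X_f$ is
generated by the boundary curves.
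\end{prop}
\dem Every geometric line bundle is defined over the fraction field of
$\O:=\C[[t^{1/\nu}]]$ for some $\nu$. Consider the $\PP^1$-bundle over $S_\O$ with
homogeneous coordinates $U_0$ and $U_1$, which are sections of $\O(1)$ and of
$\O(1)\otimes L$. Let $\X$ be the hypersurface
$$tU_1^2+2gU_0U_1-hU_0^2=0 .$$
On the generic fibre $U_0$ has no zero and $(g+tU_1/U_0)^2=f$. So this fibre is
isomorphic to $X_f$, and $\O(1)$ is trivial on it.

The special fibre is the union of $S_1:U_0=0$ and $S_2:2gU_1=hU_0$. The surface
$S_1$ is isomorphic to $S$. The surface $S_2$ is the blow-up of $S$ at the points
$Q_j$, with exceptional curves $E_j$. They meet along $C$, where the equation of
$\X$ is $U_0(hU_0-2g)=t$ in the chart $U_1=1$. Elsewhere along the special fibre,
$\X$ is smooth over $\O$. By properness the generic fibre is smooth.

On an edge curve $g$ has simple zeros, at which $h$ does not vanish, so $f$ has
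simple zeros. Hence $f\in\mathcal U$. By Lemma \ref{lem-ext}, every line bundle on
the generic fibre extends to a line bundle $\mathcal M$ on $\X$.

Write the restrictions of $\mathcal M$ to $S_1$ and $S_2$ as a pair
$(D_1,\ D_2-\sum m_jE_j)$ with $D_1,D_2\in\Pic(S)$. They agree on $C$, so
$(D_1-D_2)|_C+\sum m_jQ_j=0$. The pair attached to $\O(1)$ is
$(-L,\ L-\sum E_j)$. By Lemma \ref{lem-gen}, we can multiply $\mathcal M$ by a
power of $\O(1)$ and by a pull-back from $S$ so that its pair becomes $(D,0)$,
where $D$ is a combination of contracted curves.

On a contracted curve $D'$, the sections $g$ and $h$ are constant and $g\neq0$.
So the preimage of $D'$ in $\X$ is the disjoint union of two Cartier divisors,
one of which has pair $(D',0)$. Using these divisors we reduce to the pair
$(0,0)$. On the generic fibre, $\mathcal M$ has changed only by boundary curves.

Since $C$ is connected, $\mathcal M$ is now trivial on the special fibre $\X_0$.
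The Mayer--Vietoris sequence gives $H^1(\X_0,\O_{\X_0})=0$. As $\O$ is complete,
$\mathcal M$ is trivial.\fin

\subsection{Specialization.}

We use three known facts about the smooth projective family
$(X_f)_{f\in\mathcal U}$. Put $r:=\dim\mathcal U$.
\begin{itemize}
\item[*] The specialization map, from the N\'eron--Severi group of the geometric
generic fibre to that of any geometric fibre, is injective with torsion-free
cokernel (see \cite{MP}, Proposition 3.6).
\item[*] It is bijective for every $f\in\mathcal U(\Q)$ outside a thin set. This
is Andr\'e's theorem (see \cite{An}, Th\'eor\`eme 5.2; or combine \cite{Se},
10.6, with \cite{CC}, Proposition 3.2.1).
\item[*] A thin subset of $\Q^r$ contains $O(B^{r-1/2}\log B)$ integer points of
height at most $B$. This is Cohen's theorem (see \cite{Se}, 13.1).
\end{itemize}
Specialization matches the boundary curves bijectively. By the first fact and
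Proposition \ref{prop-NL}, they generate the Picard group of the geometric generic
fibre. By the second fact, they generate $\Pic(X_{f,\C})$ for every
$f\in\mathcal U(\Q)$ outside a thin set.

Let $f$ be such a polynomial and let $Y$ be the preimage of $\T$ in $X_{f,\R}$.
Then $\Pic(Y_\C)=0$. If $f$ were a sum of three squares, Lemma \ref{lem-real}
would give a nonconstant unit $\epsilon$ on $Y_\C$ with
$\epsilon\overline\epsilon=-1$. The curves above the edge curves are invariant
under conjugation, so $\epsilon$ has order $0$ along them. Its divisor of zeros on
$X_{f,\C}$ thus lies above the contracted curves. This divisor is effective and
nonzero, has nonnegative self-intersection, and is orthogonal to the pull-back of
$L$. Since $L^2>0$, this contradicts the Hodge index theorem.

So the sums of three squares lie in a thin set. On the other hand,
$|\x^v|\le\sum_{u\in\Delta\cap\Z^2}\x^{2u}$ for every lattice point $v$ of
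$2\Delta$. Hence the cone of positive polynomials has nonempty interior in
$\R^r$. For large $B$ it contains at least $cB^r$ integer points of height at most
$B$, with $c>0$. The third fact gives Theorem \ref{thC}.\fin

\section{Polynomials without real zero: a proof of Theorem \ref{thD}.}
\label{secD}

\begin{nota}
\rm We use Notation \ref{nota-klein}. Let $\kappa:=\overline{\mathbb F}_p$, let
$W$ be its ring of Witt vectors, and normalize the valuation by $v(p)=1$. We use
homogeneous coordinates $(x:y:w)$ and identify $u=(i,j)$ with the monomial
$\x^u=x^iy^jw^{d-i-j}$. Then $I$ is the set of monomials of degree $d$ whose three
exponents are at most $d-2$. We put
$$F_0:=x^{d-1}y+y^{d-1}w+w^{d-1}x .$$
We denote by $J$ the ideal of $\kappa[x,y,w]$ generated by $F_0$ and its partial
derivatives. For a family $t=(t_u)$ indexed by all the monomials of degree $d$, we
denote by $\X_t$ the double plane $z^2=F_0+\sum t_u\x^u$.
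\end{nota}

\subsection{A study of the special fibre.}

\begin{lemm}\label{lem-jac}
The curve $\mathcal B:F_0=0$ is smooth over $\kappa$. The forms of degree $3n-3$
are spanned, modulo $J$, by the monomials divisible by an element of $I$.
\end{lemm}
\dem The forms $F_0$, $x\partial_xF_0$ and $y\partial_yF_0$ are combinations of
the three monomials of $F_0$, with determinant $\pm m$. So these three monomials
belong to $J$. Their common zeros are the three coordinate points, where
$\mathcal B$ is smooth.

Let $x^iy^jw^l$ have degree $3n-3\ge d$ and no divisor in $I$. Up to a cyclic
permutation of the variables, we have $i\ge d-1$ and $j+l\le1$. If $j=1$, the
monomial belongs to $J$. If $j=0$, it is congruent modulo $\partial_yF_0$ to
$-(d-1)x^{n-2-l}y^{d-2}w^{l+1}$. All the exponents of this monomial are at most
$d-2$, so it has a divisor in $I$.\fin

Let $X$ be the double plane $z^2=F_0$ over $\kappa$. The direct images of $\O_X$
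and $\Omega^1_X$ on $\PP^2$ are $\O\oplus\O(-n)$ and
$\Omega^1\oplus\Omega^1(\log\mathcal B)(-n)$. So $H^1(X,\O_X)$ and
$H^0(X,\Omega_X^1)$ vanish, and by duality all the Hodge cohomology of odd degree
vanishes. Consequently the Hodge and de Rham cohomology modules of the family
$(\X_t)$ over $W[[t]]$ are free and commute with base change, and the Hodge
spectral sequence degenerates.

\begin{nota}
\rm Let $H$ be the part of $H^2_{\rm dR}(\X_0/W)=H^2_{\rm cris}(X/W)$ on which the
involution $\iota:z\mapsto-z$ acts by $-1$. Let $F^2\subset F^1\subset H$ be its
Hodge filtration. The cup product $\langle\ ,\ \rangle$ is perfect on $H$, and
$F^1$ and $F^2$ are each other's orthogonal.

For each monomial $\mu$ of degree $n-3$ put
$\omega_\mu:=\mu(x,y,1)\,dx\wedge dy/z$. These are regular forms on the whole
family. At $t=0$ they give a basis of $F^2$. We denote by
$\nabla_u\omega_\mu\in F^1$ the Gauss--Manin derivative of $\omega_\mu$ with
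respect to $t_u$ at $t=0$.
\end{nota}

\begin{lemm}\label{lem-span}
The $W$-module $F^1$ is generated by the $\omega_\mu$ and by the
$\nabla_u\omega_\mu$ with $u\in I$.
\end{lemm}
\dem By Nakayama's lemma we can work modulo $p$. Let $\Theta$ be the tangent sheaf
of $\PP^2$. We have
$$(F^1/F^2)\otimes\kappa=H^1\left(\PP^2,\Omega^1(\log\mathcal B)(-n)\right)
=H^1\left(\PP^2,\Theta(-\log\mathcal B)(n-3)\right).$$
Consider the exact sequence
$0\to\Theta(-\log\mathcal B)\to\Theta\to\O_{\mathcal B}(d)\to0$. After twisting by
$\O(n-3)$, it gives a map $\delta$ from the forms of degree $3n-3$ to this group.
The map $\delta$ vanishes on $J$. It is onto because
$H^1(\PP^2,\Theta(n-3))=0$.

Up to sign, the Kodaira--Spencer class of $\partial/\partial t_u$ is the image of
$\x^u$ under the connecting map of the untwisted sequence. The class of
$\nabla_u\omega_\mu$ modulo $F^2$ is its product with $\omega_\mu$. So this class
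is a nonzero constant times $\delta(\mu\x^u)$. We conclude with Lemma
\ref{lem-jac}.\fin

\subsection{The obstruction to lifting.}

We recall two results from crystalline cohomology. Let $K$ be a finite extension
of the fraction field of $W$, and let the $t_u\in K$ satisfy $v(t_u)\ge1$.
\begin{itemize}
\item[*] Taylor's formula
$\omega\mapsto\sum_{\alpha}\frac{t^\alpha}{\alpha!}(\nabla^\alpha\omega)(0)$
defines an isomorphism from $H^2_{\rm dR}(\X_t/K)$ to
$H^2_{\rm cris}(X/W)\otimes K$, compatible with cup products. It sends the class
of a line bundle to the crystalline class of its reduction (see \cite{BO},
sections 2 and 3, and \cite{MP}, section 4).
\item[*] The Frobenius map $\varphi$ satisfies $\varphi(c)=pc$ when $c$ is the
class of a line bundle. As $p\ge3$, it satisfies $\varphi(F^1)\subset pH$ and
$\varphi(F^2)\subset p^2H$ (see \cite{Mz}).
\end{itemize}

\begin{prop}\label{prop-rank}
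Assume that the numbers $v(t_u)$ with $u\in I$ are distinct and lie strictly
between $1$ and $2$. Assume that $v(t_u)\ge2$ for $u\notin I$. Then the geometric
Picard number of $\X_t$ over $K$ is $1$.
\end{prop}
\dem Assume that it is not. For every line bundle $\mathcal N$, the bundle
$\mathcal N\otimes\iota^*\mathcal N$ comes from $\PP^2$. So, after enlarging $K$,
there is a bundle $\mathcal N\otimes\iota^*\mathcal N^{-1}$ with nonzero
cohomology class. The class of its reduction can be written $p^ac$ with
$c\in H\setminus pH$. We have $\varphi(c)=pc$.

The class of a line bundle is orthogonal to the regular $2$-forms. In Taylor's
formula, the terms with $|\alpha|\ge2$ have valuation at least $2$, since $p\ge3$.
So for every $\mu$ we get
$$v\Big(\langle c,\omega_\mu\rangle
+\sum_{u\in I}t_u\langle c,\nabla_u\omega_\mu\rangle\Big)\ge2 .$$
All the cup products in this formula belong to $W$. Hence the valuations of the
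nonzero terms are distinct modulo $\Z$, and each term has valuation at least $2$.
This gives
$$\langle c,\omega_\mu\rangle\in p^2W\quad\text{and}\quad
\langle c,\nabla_u\omega_\mu\rangle\in pW\quad(u\in I).$$
By Lemma \ref{lem-span} and duality, $c\in F^2+pF^1+p^2H$. Therefore
$pc=\varphi(c)$ belongs to $p^2H$. This contradicts $c\notin pH$.\fin

\subsection{End of the proof.}

Let $f=\sum a_{ij}x^iy^j$ be as in Theorem \ref{thD}. Choose $\pi$ with $\pi^m=p$
and put $\lambda(i,j):=(d-1)(i-1)+j$. Then
$$\pi^{d-1}f(\pi^{1-d}x,\pi^{-1}y)=\sum a_{ij}\pi^{-\lambda(i,j)}x^iy^j .$$
Write the homogenization of this polynomial as $F_0+\sum t_u\x^u$.

The values of $\lambda$ at $(1,0)$, $(0,d-1)$ and $(d-1,1)$ are $0$, $0$ and $m$.
So the first three terms of $\Phi$ give exactly $F_0$. Moreover
$\lambda\le(d-1)^2<2m$ on all the monomials. Since $f\equiv\Phi\bmod p^4$, we get
$v(t_u)>2$ for $u\notin I$.

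On $I$ the function $\lambda$ is injective and does not vanish, because
$0\le j\le d-2$ and $(1,0)\notin I$. Its values lie among the $m$ consecutive
integers from $3-d$ to $m+2-d$. If $i=0$, then $\lambda<0$ and
$v(t_u)=1-\lambda/m$. If $i\ge1$, then $\lambda>0$ and $v(t_u)=2-\lambda/m$. These
valuations are distinct and lie strictly between $1$ and $2$.

The double plane $Y:z^2=-f$ is geometrically isomorphic to $\X_t$. So it is
smooth, and by Proposition \ref{prop-rank} its geometric Picard number is $1$. A
smooth complex double plane is simply connected, so $\Pic(Y_\C)\simeq\Z$. The
pull-back of a real line has self-intersection $2$, so it is a generator. Thus
every divisor on $Y_\C$ is linearly equivalent to a divisor invariant under
conjugation. Since $Y$ is proper, Lemma \ref{lem-real} shows that $f$ is not a sum
of three squares in $\R(x,y)$.\fin

\end{document}
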